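# An elementary proof of the Plancherel formula for minimal parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wolf's explicit Fourier inversion formula for a minimal parabolic subgroup $P=MAN$ of a real reductive group. The structure theory reduces to two instances of the Jacobi identity. The analysis rests on the fact that a unitary factor does not change a Hilbert–Schmidt norm. We use no classification, principal orbit theory, obstruction theory or character formula. The proof also gives trace-norm estimates, and it covers $AN$.

## 1. Introduction

### Notation

Let $G=KAN$ be a real reductive group. As in [W14], $M=Z_K(A)$ is compact. Put $H=MA$, $P=NH$ and $\delta(nh)=|\det \mathrm{Ad}(h)|_{\mathfrak n}|$. We use the right Haar measure $dp=dn\,dh$, and write $f_h(n)=f(nh)$ and $(r(x)f)(p)=f(px)$. The coadjoint action on $\mathfrak n^*$ is written $p\xi$. The $L^2$ norm of a function is $\|f\|$. The trace and Hilbert–Schmidt norms of operators are $\|\cdot\|_1$ and $\|\cdot\|_2$.

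Fix an $M$-invariant inner product on $\mathfrak p$ for which the root spaces are orthogonal. For $p=nka\in NMA$ put $w(p)=e^{|\log a|}$. The Schwartz space $\mathcal C(P)$ consists of the smooth $f$ such that $(1+|\log n|)^jw^j\,Xf$ is bounded for every $j$ and every left-invariant differential operator $X$. This is the space that [W14] defines by a matrix norm.

Let $\Delta_1$ be the set of positive restricted roots. Choose $\beta_r$ maximal in $\Delta_r$, let $\Delta_{r+1}=\Delta_r\cap\beta_r^\perp$, and continue until $\Delta_{m+1}=\emptyset$. This is Kostant's cascade [Ko]. Write
$$\mathfrak n^r=\sum_{\alpha\in\Delta_r}\mathfrak g_\alpha=\mathfrak z_r\oplus\mathfrak v_r\oplus\mathfrak n^{r+1},$$
where $\mathfrak z_r=\mathfrak g_{\beta_r}$ and $\mathfrak v_r$ is the sum of the remaining root spaces. Put $\mathfrak l_r=\mathfrak z_r+\mathfrak v_r$, $\mathfrak s=\bigoplus\mathfrak z_r$, $\mathfrak v=\bigoplus\mathfrak v_r$ and $\mathfrak a_\diamond=\bigcap\ker\beta_r$. Capital letters denote the corresponding groups.

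Extend $\lambda=\sum\lambda_r\in\mathfrak s^*$ by zero on $\mathfrak v$. Let $\mathrm{Pf}(\lambda_r)$ be the Pfaffian of the form $b_r=\lambda_r([\cdot,\cdot])$ on $\mathfrak v_r$, taken to be $1$ if $\mathfrak v_r=0$. Set
$$\mathrm{Pf}(\lambda)=\prod_r\mathrm{Pf}(\lambda_r),\qquad \mathrm{Det}(\lambda)=\prod_r|\lambda_r|^{\dim\mathfrak z_r},\qquad J=|\mathrm{Pf}|\cdot\mathrm{Det}.$$

Let $\Omega=\{\lambda\in\mathfrak s^*:\text{all }\lambda_r\ne0\}$. Each $\lambda\in\Omega$ has a "stepwise square integrable" representation $\pi_\lambda$ of $N$, which we construct in §3. The Dixmier–Pukánszky operator $D$ on $L^2(P)$ is the Fourier multiplier with symbol $J$ in the $N$ variable:
$$\pi_\lambda\big((Df)_h\big)=J(\lambda)\,\pi_\lambda(f_h).\tag{1}$$

### The theorem

**Theorem** (Wolf [W14, Theorem 6.1], with its supporting statements).

**(a)** *$H$ has finitely many orbits on $\Omega$, all open. They have a set $\Lambda$ of representatives with all $|\lambda_r|=1$ and with a common stabilizer $T=M_\diamond A_\diamond$, where $M_\diamond\subset M$. For $\lambda\in\Lambda$, $\pi_\lambda$ extends to a unitary representation $\tilde\pi_\lambda$ of $NT$. The representations*
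$$\pi_{\lambda,\gamma,\phi}=\mathrm{Ind}_{NT}^P(\tilde\pi_\lambda\otimes\gamma\otimes e^{i\phi}),\qquad \lambda\in\Lambda,\ \gamma\in\widehat{M_\diamond},\ \phi\in\mathfrak a_\diamond^*,$$
*are irreducible and pairwise inequivalent.*

**(b)** *For every such $\pi$ and every $f\in\mathcal C(P)$, the operator $\pi(Df)$ is of trace class. The functional $f\mapsto\Theta_\pi(Df)=\operatorname{tr}\pi(Df)$ is a tempered distribution.*

**(c)** *There is $c>0$, depending only on the normalization of measures, such that for all $f\in\mathcal C(P)$ and $x\in P$,*
$$f(x)=c\sum_{\lambda\in\Lambda}\ \sum_{\gamma\in\widehat{M_\diamond}}\ \int_{\mathfrak a_\diamond^*}\Theta_{\pi_{\lambda,\gamma,\phi}}\big(D(r(x)f)\big)\,|\mathrm{Pf}(\lambda)|\,\dim\gamma\;d\phi.\tag{2}$$
*The convergence is absolute, even with trace norms in place of traces.*

**(d)** *$D$ is positive, self-adjoint, injective and semi-invariant of weight $\delta$. Its domain contains $\mathcal C(P)$, and $D^2$ is a differential operator of order $\dim\mathfrak n+\dim\mathfrak s$.*

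The groups, test functions and formula are those of [W14]. Three points of the printed wording need correction, and the statement above includes the corrections.

1. **The operator.** In [W14], $D$ is described as the Fourier transform of $\mathrm{Pf}\cdot\mathrm{Det}$ in the variable $S=\exp\mathfrak s$, and $|D|$ is the Dixmier–Pukánszky operator. The proof there needs this operator to be $N$-invariant and to act in $\pi_\lambda$ by the scalar $J(\lambda)$, which is (1). An operator in the $S$ variable alone need not do so. For $SL(4,\mathbb R)$ it would be $E_{14}^3E_{23}$, which does not commute with $E_{12}$. The invariant element is $E_{14}^2(E_{14}E_{23}-E_{13}E_{24})$. Also, the square in (d) is necessary: for $SO_0(4,1)$, $D$ is a multiple of $(-\Delta)^{3/2}$ on $\mathbb R^3$.
2. **The representatives.** They must be normalized, because moving $\lambda$ by $A$ can change $|\mathrm{Pf}(\lambda)|$ without changing the representation.
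3. **Temperedness.** It holds for $\Theta_\pi\circ D$. Without $D$, the operator $\pi(f)$ need not be of trace class even for $f\in C_c^\infty(P)$; see the end of §4.

### Earlier work, and what is new

Duflo and Moore [DM] developed the abstract nonunimodular Plancherel theory. Keene, Lipsman and Wolf [KLW] found the explicit formula in real rank one. Lipsman and Wolf [LW] treated "good" parabolics, which include the minimal ones, using a semi-invariant in the centre of $U(\mathfrak n)$.

Formula (2) is due to Wolf [W14], who combined the argument of [LW] with his Plancherel theorem for $N$ [W13]. The later account [W16] follows the same route, and I know of no simpler one. An orbit-method treatment of $N$, for one-dimensional $\mathfrak z_r$, is in [BB].

What is new here is the proof in §§2–5, which uses none of these results. It compares with the earlier proof as follows.

| Step | In [W13] and [W14] | Here |
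|---|---|---|
| Nondegeneracy of $b_r$ | Case analysis of real forms | One Jacobi identity |
| Orbits and stabilizers | Principal orbit theory, components of $M$, an unpublished theorem of Moore | A second Jacobi identity |
| Extension of $\pi_\lambda$ | Two Mackey obstruction arguments | Built into the construction |
| Plancherel formula for $N$ | Moore–Wolf square integrability and orbit character formulas | Lemma 3 |
| Passage from $N$ to $P$ | Kleppner–Lipsman trace formula [KL] | Lemma 3 again |
| Trace class and convergence | Left implicit | Sobolev's inequality |

Several ideas are borrowed. The tensor product construction of $\pi_\lambda$ is Wolf's. Discarding a unitary factor appears, for matrix coefficients, in [W13], and is in the spirit of [KL]. The second Jacobi identity is the usual argument for Kostant's theorem that $M$ is transitive on spheres in root spaces. Lemma 2 adapts the invariant polarizations of [AK]. The operators $D_\pi$ of §4 are those of [DM], and §5 is a form of the parametrix argument.

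### Tools

We use basic facts on restricted roots [Kn, Chapters II and VI], induction in stages, the Plancherel theorems for vector groups and compact groups, and Sobolev's inequality. We also use the following facts about the Heisenberg group $W\times\mathbb R$ of a symplectic vector space $(W,b)$, possibly zero [Fo, Chapter 1].

- It has a unique irreducible unitary representation $\rho$ with central character $e^{2\pi it}$, the Schrödinger representation. It is induced from that character of $W_0\times\mathbb R$, for any Lagrangian $W_0$.
- $\rho$ extends to the semidirect product with any compact subgroup of $Sp(W)$. Indeed, such a group preserves a compatible complex structure, and acts on Fock space by substitution.
- For $\varphi\in L^1\cap L^2(W)$,
$$\Big\|\int_W\varphi(v)\rho(v)\,dv\Big\|_2^2=|\mathrm{Pf}(b)|^{-1}\|\varphi\|^2.\tag{3}$$

Three other standard results are quoted where they occur. They serve only to show irreducibility in (a) and to describe the operator $D$.

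## 2. Roots and orbits

**Lemma 1.**

1. *$[\mathfrak z_r,\mathfrak n^r]=0$, $[\mathfrak v_r,\mathfrak v_r]\subset\mathfrak z_r$ and $[\mathfrak v_r,\mathfrak n^{r+1}]\subset\mathfrak v_r$. In particular $N^r=L_r\rtimes N^{r+1}$.*
2. *For $\lambda\in\Omega$, each $b_r$ is nondegenerate.*
3. *For $\lambda\in\Omega$, $\mathfrak h\lambda=\mathfrak s^*$. Hence $H\lambda$ is open.*

*Proof.* Write $\beta=\beta_r$, with coroot $\beta^\vee\in\mathfrak a$, and let $\alpha\in\Delta_r$. By maximality $\alpha+\beta$ is not a root, so $\alpha(\beta^\vee)\ge0$. If $\alpha(\beta^\vee)=0$, then $\alpha-\beta$ is not a root either, since it is the reflection of $\alpha+\beta$. In particular the $\beta_r$ are strongly orthogonal.

If $\alpha(\beta^\vee)>0$ and $\alpha\ne\beta$, then $\alpha'=\beta-\alpha$ is a root. It is positive by maximality, so it lies in $\Delta_r$. Since $\alpha'-\beta$ is a root, $\alpha'(\beta^\vee)>0$. The positive integers $\alpha(\beta^\vee)$ and $\alpha'(\beta^\vee)$ have sum $2$, so both equal $1$. Thus $\mathrm{ad}\,\beta^\vee$ acts by $2,1,0$ on $\mathfrak z_r,\mathfrak v_r,\mathfrak n^{r+1}$. This proves the first assertion. It also shows that $\alpha\mapsto\beta-\alpha$ permutes the roots of $\mathfrak v_r$.

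Let $\theta$ be the Cartan involution, and $\kappa$ an invariant form with $\kappa(\cdot,\theta\,\cdot)$ negative definite. Write $\lambda_r=\kappa(Y_r,\cdot)$ with $0\ne Y_r\in\mathfrak g_{-\beta_r}$, and put $Y=Y_r$. A multiple $X$ of $\theta Y$ satisfies $[X,Y]=\beta^\vee$. For $v\in\mathfrak v_r$ and $Y'\in\mathfrak g_{-\beta}$ we have $[X,v]=0=[Y',Y]$. So the Jacobi identity gives
$$[X,[Y,v]]=v,\qquad [[X,Y'],Y]=-2Y'.\tag{4}$$

If $v\ne0$, the first identity gives $[Y,v]\ne0$. The vector $v'=\theta[Y,v]$ lies in $\mathfrak v_r$, and $b_r(v,v')=\kappa([Y,v],v')\neq0$. So $b_r$ is nondegenerate.

The element $[X,Y']$ lies in $\mathfrak h$, and by strong orthogonality it commutes with $Y_j$ for $j\ne r$. The second identity therefore gives $\mathfrak h\lambda\supset\mathfrak z_r^*$, for every $r$. ∎

Fix unit vectors $e_r\in\mathfrak z_r^*$. Since orbits are open, each connected component of $\Omega=\prod(\mathfrak z_r^*\setminus0)$ lies in one orbit. Each component contains one of the points $\sum\pm e_r$. So we can choose $\Lambda$ among these points.

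Now $M$ preserves each $|\lambda_r|$, and $a\in A$ multiplies $\lambda_r$ by $e^{-\beta_r(\log a)}$. Hence the stabilizer of any $\lambda\in\Omega$ is $H_\lambda=M_\lambda A_\diamond$. The sign changes $\lambda_r\mapsto-\lambda_r$ commute with $H$ and preserve $|\mathrm{Pf}|$, $\mathrm{Det}$ and Lebesgue measure. So all points of $\Lambda$ have the same stabilizer $T=M_\diamond A_\diamond$ and the same value of $|\mathrm{Pf}|$.

Replacing $\lambda$ by $h\lambda$ divides $|\mathrm{Pf}|$ by $|\det\mathrm{Ad}(h)|_{\mathfrak v}|$ and divides $\mathrm{Det}$ by $|\det\mathrm{Ad}(h)|_{\mathfrak s}|$. Therefore
$$J(h\lambda)=\delta(h)^{-1}J(\lambda),\tag{5}$$
and the measure $d\lambda/\mathrm{Det}(\lambda)$ is $H$-invariant. Transport this measure from an orbit to $H/T$ and call it $d\dot x$. By the sign changes, every orbit gives the same $d\dot x$. Thus, for measurable $\psi\ge0$,
$$\sum_{\lambda\in\Lambda}\int_{H/T}\psi(x\lambda)\,J(x\lambda)\,d\dot x=\int_\Omega\psi(\lambda)\,|\mathrm{Pf}(\lambda)|\,d\lambda.\tag{6}$$

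Normalize Haar measure on $T$ by $dh=d\dot x\,dt$. The Plancherel measure of $T=M_\diamond\times A_\diamond$ at $\tau=\gamma\otimes e^{i\phi}$ is $d\tau=c_0\dim\gamma\,d\phi$, for some $c_0>0$. Put $c=c_0/|\mathrm{Pf}(\lambda)|$ with $\lambda\in\Lambda$. Then the measure in (2) is
$$d\mu(\pi)=(\text{counting measure on }\Lambda)\times d\tau.$$

## 3. The representations

Let $\lambda\in\Omega$. By Lemma 1, the quotient of $\mathfrak l_r$ by $\mathfrak z_r\cap\ker\lambda_r$ is the Heisenberg algebra of $(\mathfrak v_r,b_r)$. So $L_r$ has a Schrödinger representation with central character $e^{2\pi i\lambda_r}$.

**Lemma 2.** *This representation of $L_r$ extends to a unitary representation $\sigma_r$ of $N^rH_\lambda$.*

*Proof.* Fix, independently of $\lambda$, a generic $a_0\in\mathfrak a$ in the positive Weyl chamber. Split $\mathfrak v_r=\mathfrak v^-\oplus\mathfrak w\oplus\mathfrak v^+$ according to the sign of $(2\alpha-\beta_r)(a_0)$. By genericity $\mathfrak w=\mathfrak g_{\beta_r/2}$, which may be zero. The form $b_r$ pairs $\mathfrak g_\alpha$ with $\mathfrak g_{\beta_r-\alpha}$. So it pairs $\mathfrak v^+$ with $\mathfrak v^-$ and is nondegenerate on $\mathfrak w$.

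Evaluating roots at $a_0$ gives
$$[\mathfrak v^+,\mathfrak w+\mathfrak v^+]=0,\qquad[\mathfrak n^{r+1},\mathfrak w+\mathfrak v^+]\subset\mathfrak v^+.$$
Hence $\mathfrak b=\mathfrak z_r+\mathfrak w+\mathfrak v^++\mathfrak n^{r+1}$ is an $H$-stable subalgebra. Its quotient by the ideal $(\mathfrak z_r\cap\ker\lambda_r)+\mathfrak v^++\mathfrak n^{r+1}$ is the Heisenberg algebra of $(\mathfrak w,b_r)$.

Since $A_\diamond$ acts trivially on $\mathfrak w$, the group $H_\lambda$ acts on this quotient through a compact subgroup of $Sp(\mathfrak w)$. So the Schrödinger representation for $\mathfrak w$ gives a representation $\rho$ of $BH_\lambda$, trivial on $A_\diamond$. Put
$$\sigma_r=\mathrm{Ind}_{BH_\lambda}^{N^rH_\lambda}\rho.$$

The group $L_r$ is transitive on $N^rH_\lambda/BH_\lambda$, so $\sigma_r|_{L_r}=\mathrm{Ind}_{B\cap L_r}^{L_r}\rho$. Let $\mathfrak w_0$ be a Lagrangian of $\mathfrak w$. By stages, $\sigma_r|_{L_r}$ is induced from the character $e^{2\pi i\lambda_r}$ of $C_r=\exp(\mathfrak z_r+\mathfrak w_0+\mathfrak v^+)$. Since $\mathfrak w_0+\mathfrak v^+$ is a Lagrangian of $\mathfrak v_r$, this is the Schrödinger representation. ∎

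Regard each $\sigma_r$ as a representation of $NH_\lambda$, trivial on $L_1\cdots L_{r-1}$, and define
$$\tilde\pi_\lambda=\sigma_1\otimes\cdots\otimes\sigma_m,\qquad\pi_\lambda=\tilde\pi_\lambda|_N.$$

The representation $\sigma_r|_{N^r}=\mathrm{Ind}_B^{N^r}\rho$ depends only on $\lambda_r$, and $H$ preserves the summands of $\mathfrak b$. Therefore
$$\pi_\lambda^x:=\pi_\lambda(x^{-1}\cdot x)\cong\pi_{x\lambda}\qquad(x\in H).\tag{7}$$
With a Borel section of $H\to H/T$, this also realizes the $\pi_\lambda$ as a measurable family.

Put $N'=N^2$ and $\lambda'=\lambda-\lambda_1$. By construction,
$$\pi_\lambda(ln')=\sigma_1(l)\sigma_1(n')\otimes\pi_{\lambda'}(n')\qquad(l\in L_1,\ n'\in N').\tag{8}$$
Here $\sigma_1|_{L_1}$ is irreducible and determines $\lambda_1$. By Schur's lemma and induction on $m$, the $\pi_\lambda$ are irreducible and pairwise inequivalent. So the stabilizer in $P$ of the class of $\pi_\lambda$ is $NH_\lambda$.

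The last sentence of (a) now follows from Mackey's criterion [Ma, §8]. It concerns an irreducible representation $\pi$ of a closed normal type I subgroup $N$, with an extension $\tilde\pi$ to its stabilizer $Q$. For $\tau\in\widehat{Q/N}$, the representation induced from $\tilde\pi\otimes\tau$ is irreducible, and it determines $\tau$ and the orbit of $\pi$. This proves (a).

## 4. The $L^2$ identity

**Lemma 3.** *Let $R$ be a unimodular group with a measurable family of unitary representations $\tau$ and a measure $d\tau$ such that*
$$\int\|\tau(\psi)\|_2^2\,d\tau=\|\psi\|^2\qquad(\psi\in L^1\cap L^2(R)).$$
*Let $\omega$ be any unitary representation of $R$ on a separable space $\mathcal H$. Let $\Psi$ be a measurable function from $R$ to operators on $\mathcal H$, with operator norm in $L^1$ and Hilbert–Schmidt norm in $L^2$. Then*
$$\int\Big\|\int_R\Psi(t)\,\omega(t)\otimes\tau(t)\,dt\Big\|_2^2\,d\tau=\int_R\|\Psi(t)\|_2^2\,dt.$$

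*Proof.* Apply the hypothesis to each matrix entry of $\Psi(t)\omega(t)$ and add. Then use $\|\Psi(t)\omega(t)\|_2=\|\Psi(t)\|_2$. ∎

In both applications below, $\Psi$ depends on parameters. The $L^1$ condition holds for almost all parameters by Fubini's theorem. So does the $L^2$ condition, because we show that the total integral of $\|\Psi\|_2^2$ is finite.

**Proposition 4.** *For $\varphi\in L^1\cap L^2(N)$,*
$$\int_\Omega\|\pi_\lambda(\varphi)\|_2^2\,|\mathrm{Pf}(\lambda)|\,d\lambda=\|\varphi\|^2.$$

*Proof.* For the single layer $L_1$, this is (3) combined with the Euclidean Plancherel theorem on $\mathfrak z_1$.

In general, induct on $m$. By (8), Lemma 3 applies with $R=N'$, $\omega=\sigma_1|_{N'}$ and $\Psi(n')=\int_{L_1}\varphi(ln')\sigma_1(l)\,dl$. It gives
$$\int\|\pi_\lambda(\varphi)\|_2^2\,|\mathrm{Pf}(\lambda')|\,d\lambda'=\int_{N'}\|\Psi(n')\|_2^2\,dn'.$$
Integrate against $|\mathrm{Pf}(\lambda_1)|\,d\lambda_1$. By the single-layer case, the right side becomes $\|\varphi\|^2$. ∎

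For a unimodular type I group, such an identity characterizes Plancherel measure, and the Fourier transform then maps $L^2$ onto the square integrable fields of Hilbert–Schmidt operators [Di, §18.8]. So (1) defines a positive, injective, self-adjoint operator $D$.

Now let $\pi=\pi_{\lambda,\gamma,\phi}$ and $\tau=\gamma\otimes e^{i\phi}$. The representation $\pi$ acts on functions $F$ on $H$ that satisfy $F(xt)=(\tilde\pi_\lambda\otimes\tau)(t)^{-1}F(x)$ and are square integrable over $H/T$. The action is
$$(\pi(nh)F)(x)=\pi_\lambda^x(n)F(h^{-1}x),\qquad(\pi(f)F)(x)=\int_H\pi_\lambda^x(f_h)F(h^{-1}x)\,dh.$$
Let $D_\pi$ be the positive self-adjoint operator of multiplication by $J(x\lambda)$. Substitute $Df$ for $f$ in the second formula. By (1) and (7),
$$\pi(Df)=D_\pi\,\pi(f).\tag{9}$$
When $Df$ is not integrable, the inner integral over $N$ is read, as usual, as the Fourier transform in (1).

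Put $\hat f(\pi)=D_\pi^{1/2}\pi(f)$.

**Proposition 5.** *For $f\in L^1\cap L^2(P)$,*
$$\int\|\hat f(\pi)\|_2^2\,d\mu(\pi)=\|f\|^2.$$
*If also $wf\in L^2(P)$, then for every $\pi=\pi_{\lambda,\gamma,\phi}$ the operator $\hat f(\pi)$ is everywhere defined, and $\|\hat f(\pi)\|_2^2\le C\dim\gamma\,\|wf\|^2$.*

*Proof.* Substitute $h=xty^{-1}$ in the formula for $\pi(f)$, with $t\in T$ and $y$ running over $H/T$. This shows that $\hat f(\pi)$ is the integral operator with kernel
$$k(x,y)=J(x\lambda)^{1/2}\int_T\Psi(t)\,\tilde\pi_\lambda(t)\otimes\tau(t)\,dt,\qquad\Psi(t)=\pi_\lambda^x(f_{xty^{-1}}).$$
Whenever $\iint\|k(x,y)\|_2^2\,d\dot x\,d\dot y$ is finite, $\hat f(\pi)$ is everywhere defined and this integral equals $\|\hat f(\pi)\|_2^2$.

Recombine $t$ and $y$ into $h$, and use (7), (6) and Proposition 4:
$$\sum_{\lambda\in\Lambda}\iiint J(x\lambda)\,\|\Psi(t)\|_2^2\,dt\,d\dot y\,d\dot x=\int_H\int_\Omega\|\pi_\lambda(f_h)\|_2^2\,|\mathrm{Pf}(\lambda)|\,d\lambda\,dh=\|f\|^2.\tag{10}$$
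By Lemma 3 with $R=T$, the left side is $\int\|\hat f(\pi)\|_2^2\,d\mu(\pi)$.

For the second assertion, $\int_Tw(xty^{-1})^{-2}dt$ is an integral of $e^{-2|\cdot|}$ over a translate of $\mathfrak a_\diamond$. It is therefore bounded by a constant $C$ independent of $x$ and $y$. By Cauchy–Schwarz,
$$\|k(x,y)\|_2^2\le C\dim\gamma\;J(x\lambda)\int_Tw(xty^{-1})^2\,\|\Psi(t)\|_2^2\,dt.$$
Integrate over $x$ and $y$, and compute as in (10) with $wf$ in place of $f$. ∎

*Remark.* Take $G=SL(2,\mathbb R)$, $\gamma=1$ and $f$ invariant under $M$. The kernel without its factor $J^{1/2}$ shows that $\|\pi(f)\|_2^2$ is a positive multiple of $\int_A\int_0^\infty|\pi_{t\lambda}(f_a)|^2\,t^{-1}dt\,da$. This diverges at $t=0$ if $f\in C_c^\infty(P)$ is nonnegative and nonzero. So $D$ cannot be omitted from (b).

## 5. Inversion: proof of (b) and (c)

Let $U$ be a relatively compact neighbourhood of $1$ in $P$. Let $X_j$ run over a basis of the left-invariant differential operators of order at most $\dim P$. Sobolev's inequality gives $|\varphi(1)|^2\le C\sum_j\|X_j\varphi\|_{L^2(U)}^2$. By the Riesz representation theorem, there are $u_j\in L^2(U)$ such that
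$$\varphi(1)=\sum_j\langle X_j\varphi,u_j\rangle\qquad\text{for all }\varphi\in C^\infty(P).$$

Given $f\in\mathcal C(P)$, put $g=\delta^{-1/2}f$ and $g_j=X_jg$. These lie in $\mathcal C(P)$ and depend continuously on $f$. Taking $\varphi=g(p\,\cdot)$ gives
$$g(p)=\sum_j\int_Pg_j(pp')\,\overline{u_j(p')}\,dp'.\tag{11}$$
Since $dp$ is right invariant, it follows that $\pi(g)=\sum_j\pi(g_j)\pi(u_j)^*$.

By (5), $D_\pi^{1/2}\pi(p)=\delta(p)^{-1/2}\pi(p)D_\pi^{1/2}$. Hence, on the domain of $D_\pi^{1/2}$,
$$\hat f(\pi)=\pi(g)\,D_\pi^{1/2}=\sum_j\pi(g_j)\,\hat u_j(\pi)^*.$$
Proposition 5 applies to $f$, $g_j$ and $u_j$. So the two outer expressions are bounded operators, and they agree everywhere. Apply $D_\pi^{1/2}$ once more and use (9):
$$\pi(Df)=\sum_j\hat g_j(\pi)\,\hat u_j(\pi)^*.\tag{12}$$

This is a finite sum of products of two Hilbert–Schmidt operators. By Proposition 5,
$$\|\pi(Df)\|_1\le C\dim\gamma\sum_j\|wg_j\|\,\|wu_j\|.$$
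The right side is a continuous seminorm of $f\in\mathcal C(P)$. This proves (b).

By (12), Cauchy–Schwarz and Proposition 5,
$$\int\|\pi(Df)\|_1\,d\mu(\pi)\le\sum_j\|g_j\|\,\|u_j\|<\infty.$$
Finally, polarize Proposition 5 and use (11) at $p=1$:
$$\int\operatorname{tr}\pi(Df)\,d\mu(\pi)=\sum_j\langle g_j,u_j\rangle=g(1)=f(1).$$
Replacing $f$ by $r(x)f$ gives (2). This proves (c). ∎

The proof of the inversion formula is complete. The remaining sections prove (d) and the companion formula for $AN$.

## 6. The operator $D$: proof of (d)

By (1), $D$ commutes with right translations by $P$ and left translations by $N$. By (5) and (7), conjugating $D$ by left translation by $h\in H$ multiplies it by $\delta(h)$. So $D$ is semi-invariant of weight $\delta$.

The proof of Lemma 2 shows that $\sigma_1|_N$ is induced from the character $e^{2\pi i\lambda_1}$ of $C_1N'$. Use (8), the identity $\mathrm{Ind}(\chi)\otimes\pi\cong\mathrm{Ind}(\chi\otimes\pi)$ and induction on $m$. They show that $\pi_\lambda$ is induced from the character $e^{2\pi i\lambda}$ of $C_1\cdots C_m$. Thus $\pi_\lambda$ is the Kirillov representation of $\lambda$.

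For every $N$-invariant polynomial $q$ on $\mathfrak n^*$, there is a central $Z\in U(\mathfrak n_{\mathbb C})$ of the same degree that acts in the Kirillov representation of $\lambda$ by $q(\lambda)$ [CG, §4.6]. If $q=J^2$ on $\Omega$, then $D^2f=Z*f$ for $f\in\mathcal C(P)$, and in particular $\mathcal C(P)$ lies in the domain of $D$. It remains to find such a $q$ of degree $\dim\mathfrak n+\dim\mathfrak s$.

Let $2d=\dim\mathfrak v$ and $s=\dim\mathfrak s$. For $\xi\in\mathfrak n^*$ put $b_\xi=\xi([\cdot,\cdot])\in\bigwedge^2\mathfrak n^*$. By Lemma 1, $\mathfrak n\lambda=\mathfrak v^*$ for $\lambda\in\Omega$. So $N\Omega$ is open in $\mathfrak n^*$, and $b_\xi$ has rank $2d$ there. Hence $b_\xi^{d+1}=0$ for all $\xi$.

For $Y_1,\dots,Y_s\in\mathfrak p$ define
$$E_\xi(Y_1,\dots,Y_s)=b_\xi^{\,d}\wedge Y_1\xi\wedge\dots\wedge Y_s\xi\ \in\ \textstyle\bigwedge^{\mathrm{top}}\mathfrak n^*.$$
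If $Y\in\mathfrak n$, then $b_\xi^d\wedge Y\xi$ is a multiple of the contraction $\iota_Yb_\xi^{d+1}=0$. So $E$ is a $P$-equivariant polynomial map, of degree $d+s$, from $\mathfrak n^*$ to $\bigwedge^s(\mathfrak p/\mathfrak n)^*\otimes\bigwedge^{\mathrm{top}}\mathfrak n^*$. The group $P$ acts isometrically on the first factor and by $\pm\delta^{-1}$ on the second. Therefore the polynomial $q(\xi)=|E_\xi|^2$ satisfies $q(p\xi)=\delta(p)^{-2}q(\xi)$.

For $\lambda\in\Omega$, Lemma 1 gives $E_\lambda\ne0$, and a sign change of $\lambda$ multiplies $E_\lambda$ by $\pm1$. So $q/J^2$ is positive on $\Omega$ and invariant under $H$ and the sign changes. Together these act transitively on $\Omega$, so $q/J^2$ is constant. After rescaling, $q=J^2$ on $\Omega$. Its degree is $2(d+s)=\dim\mathfrak n+\dim\mathfrak s$. ∎

## 7. The group $AN$

Let $\Sigma=\{\lambda:\text{all }|\lambda_r|=1\}=M\Lambda$, with surface measure. For $\lambda\in\Sigma$ and $\phi\in\mathfrak a_\diamond^*$ put $\pi_{\lambda,\phi}=\mathrm{Ind}_{NA_\diamond}^{NA}(\tilde\pi_\lambda\otimes e^{i\phi})$. Define $D$ by (1), so that $\pi(Df)$ is again given by (9).

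**Corollary** (Wolf's formula for $AN$ [W14, §6]). *For $f\in\mathcal C(AN)$, every $\pi_{\lambda,\phi}(Df)$ is of trace class, and its trace is continuous in $f$. For a constant $c'>0$ depending on the normalization of measures,*
$$f(x)=c'\int_\Sigma\int_{\mathfrak a_\diamond^*}\operatorname{tr}\pi_{\lambda,\phi}\big(D(r(x)f)\big)\,|\mathrm{Pf}(\lambda)|\,d\phi\,d\lambda.$$

*Proof.* Repeat §§4–5 with $A$, $A_\diamond$ and $\int_\Sigma$ in place of $H$, $T$ and $\sum_\Lambda$. Formula (6) is now integration in polar coordinates, and $|\mathrm{Pf}|$ is constant on $\Sigma$. The only difference is that the second bound of Proposition 5 is integrated over $\Sigma$. So for each $\phi$, (12) holds for almost every $\lambda$. This gives the inversion formula, and a continuous seminorm $\nu$ with
$$\int_\Sigma\|\pi_{\lambda,\phi}(Df)\|_1\,d\lambda\le\nu(f).$$

It remains to treat an individual $\pi=\pi_{\lambda,\phi}$. For $k\in M$ put $f^k(p)=f(kpk^{-1})$. The construction in Lemma 2 is $M$-equivariant on $NA_\diamond$, so $\|\pi(Df^k)\|_1=\|\pi_{k\lambda,\phi}(Df)\|_1$. Since $M\lambda$ is open in $\Sigma$, we get $\int_M\|\pi(Df^k)\|_1\,dk\le C\nu(f)$.

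Now $\|\pi(Df)\|_1$ is the supremum of $|\ell(f)|$ over the continuous functionals
$$\ell(f)=\sum_i\langle\pi(f)F_i,D_\pi F_i'\rangle.$$
Here $(F_i)$ and $(F_i')$ are finite orthonormal systems, with $F_i'$ in the domain of $D_\pi$. The supremum is finite exactly when $D_\pi\pi(f)$ is everywhere defined and of trace class.

Apply the $L^1$ Sobolev inequality on $M$ to the smooth function $k\mapsto\ell(f^k)$:
$$|\ell(f)|\le C\sum_j\int_M\big|\ell\big((Y_jf)^k\big)\big|\,dk\le C'\sum_j\nu(Y_jf).$$
The $Y_jf$ are finitely many derivatives of $k\mapsto f^k$ at $k=1$, and they depend continuously on $f$. The bound does not depend on $\ell$, so $\|\pi(Df)\|_1$ is bounded by a continuous seminorm. ∎

## References

[AK] L. Auslander and B. Kostant, *Polarization and unitary representations of solvable Lie groups*, Invent. Math. 14 (1971), 255–354.

[BB] I. Beltiţă and D. Beltiţă, *Coadjoint orbits of stepwise square integrable representations*, arXiv:1408.1857.

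[CG] L. Corwin and F. P. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part I*, Cambridge University Press, 1990.

[Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.

[DM] M. Duflo and C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. 21 (1976), 209–243.

[Fo] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[KL] A. Kleppner and R. L. Lipsman, *The Plancherel formula for group extensions*, Ann. Sci. École Norm. Sup. (4) 5 (1972), 459–516.

[KLW] F. W. Keene, R. L. Lipsman and J. A. Wolf, *The Plancherel formula for parabolic subgroups*, Israel J. Math. 28 (1977), 68–90.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[Ko] B. Kostant, *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, arXiv:1101.5382.

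[LW] R. L. Lipsman and J. A. Wolf, *Canonical semi-invariants and the Plancherel formula for parabolic groups*, Trans. Amer. Math. Soc. 269 (1982), 111–131.

[Ma] G. W. Mackey, *Unitary representations of group extensions I*, Acta Math. 99 (1958), 265–311.

[W13] J. A. Wolf, *Stepwise square integrable representations of nilpotent Lie groups*, Math. Ann. 357 (2013), 895–914. See also arXiv:1212.1908.

[W14] J. A. Wolf, *The Plancherel formula for minimal parabolic subgroups*, J. Lie Theory 24 (2014), 791–808; arXiv:1306.6392.

[W16] J. A. Wolf, *Stepwise square integrable representations: the concept and some consequences*, arXiv:1511.09064.
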